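\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem*}{Problem}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\lm{\lambda}
\newcommand\sg{\sigma}
\newcommand\ph{\varphi}
\newcommand\ep{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\lla{\langle\!\langle}
\newcommand\rra{\rangle\!\rangle}
\newcommand\ad{\mathrm{ad}}
\newcommand\FF{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\hf{\tfrac12}
\newcommand\A{\mathrm{A}}
\newcommand\B{\mathrm{B}}
\newcommand\C{\mathrm{C}}
\newcommand\J{\mathrm{J}}
\newcommand\Y{\mathrm{Y}}
\newcommand\OO{\mathrm{O}}
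\newcommand\IY{\mathrm{IY}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cT{\mathcal{T}}
\newcommand\cY{\mathcal{Y}}

\title{The $3$-generated axial algebras of Monster type\\ with a fixed axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\textsuperscript{c}Inroy and Shpectorov classified the axial algebras of Monster type $(\al,\bt)$ on the axet $X_1(1+n)$, an $n$-gon with one fixed axis added, for odd $n$. We remove the condition on $n$, over fields of characteristic $0$ or at least $11$. This classifies, for every $(\al,\bt)$, the $3$-generated primitive algebras whose axet is regular and has a fixed point. Apart from direct sums and algebras of Jordan type, each is a quotient of an algebra on an explicit list. One algebra on the list is infinite-dimensional, and the others have dimension at most $15$.
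\end{abstract}

\section{Introduction}

An axial algebra of Monster type $(\al,\bt)$ is a commutative algebra generated by idempotents, called axes, whose eigenspaces multiply as in the Griess algebra, with $\al$ and $\bt$ in place of $\frac14$ and $\frac1{32}$. Each axis $x$ gives an automorphism $\tau_x$, its Miyamoto involution. The $2$-generated algebras are now known: the symmetric ones by \cite{Yabe,FM,FMM} and the rest by \cite{Turner,FMMT}. Much less is known for three generators.

M\textsuperscript{c}Inroy and Shpectorov \cite{MS} proposed to organise this problem by the \emph{axet}, which is the closed set of axes with the action of their involutions, and the \emph{shape}, which records the $2$-generated subalgebras. A $2$-generated axet is either the vertex set $X(n)$ of an $n$-gon, where $n\leq\infty$, or is \emph{skew}. An axet is \emph{regular} if no two of its axes generate a skew axet. If a regular axet on three generators has an axis $a$ fixed by all the involutions, then $a$ is a generator and $\tau_a$ is trivial. Such an axet is $X_1(1+n)=\{a\}\cup X(n)$.

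The main theorem of \cite{MS} treats $X_1(1+n)$ for odd $n$. The algebra is then a direct sum, a quotient of an algebra in one of five $2$-generated families, or one exceptional algebra of dimension $5$. The proof uses the automorphism $\sg_a$ negating the $\al$-eigenspace of $a$. For odd $n$ the other generators $b$ and $c$ are conjugate, and the algebra is almost always generated by $b$ and $c^{\sg_a}$. For even or infinite $n$ this reduction fails, which leaves the following.

\begin{problem*}
Classify the algebras of Monster type on $X_1(1+n)$ for all $n$.
\end{problem*}

We solve this outside three small characteristics.

\begin{theorem}\label{main}
Let $\FF$ have characteristic $0$ or at least $11$. Let $A=\lla a,b,c\rra$ be a primitive axial algebra of Monster type $(\al,\bt)$ over $\FF$ with axet $X_1(1+n)$, where $2\leq n\leq\infty$ and $a$ is the fixed axis. Then one of the following holds.
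\begin{enumerate}
\item $A=\la a\ra\oplus\lla b,c\rra$.
\item $n=2$ and $A$ is of Jordan type $\al$.
\item After interchanging $b$ and $c$, and replacing $c$ by $c^{\sg_a}$, if necessary, $A$ is a quotient of an algebra in Table~$\ref{list}$, by a map respecting the generators.
\end{enumerate}
Conversely, every algebra in Table~$\ref{list}$ is a primitive axial algebra of the stated type, dimension and axet.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
Algebra & $(\al,\bt)$ & $n$ & $ac=0$ & Dimension\\ \hline
$\IY_3(\al,\frac12,\mu)$, $\mu\neq1$ & $(\al,\frac12)$ & depends on $\mu$ & no & $4$\\
$4\B$ & $(\al,\frac{\al^2}2)$ & $4$ & no & $5$\\
$4\Y$ & $(\al,\frac{1-\al^2}2)$ & $4$ & yes & $5$\\
$4\Y$ & $(\frac12,\bt)$ & $4$ & no & $5$\\
$6\A$ & $(\al,\frac{-\al^2}{4(2\al-1)})$ & $6$ & no & $8$\\
$6\J$ & $(2\bt,\bt)$ & $6$ & no & $8$\\ \hline
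$\cH^+$ & $(2,\frac12)$ & $\infty$ & no & $\infty$\\
$6\A^+$ & $(\al,\frac{-\al^2}{4(2\al-1)})$, $\al\neq\frac25$ & $6$ & yes & $13$\\
$6\J^+$ & $(2\bt,\bt)$ & $6$ & yes & $15$\\
$6\Y^+$ & $(\frac12,2)$ & $6$ & no & $11$\\
$4\OO^+$ & $(\frac14,\bt)$ or $(2\bt,\bt)$ & $4$ & yes & $10$\\
$4\OO^{++}$ & $(\frac14,\bt)$ or $(2\bt,\bt)$ & $4$ & no & $14$\\
$4\B^+$ & $(\al,\frac{\al^2}2)$, $\al\neq\frac12$ & $4$ & yes & $8$\\
$Q^+$ (one for each $\lm\in\FF$ if $\al=\frac12$) & $(2\bt,\bt)$ & $4$ & yes & $7$\\
$4\Y^+$ & $(2,-\frac32)$ & $4$ & yes & $7$\\
$\cY(\lm,0)$, $\lm\neq0$ & $(\frac12,\bt)$ & $4$ & yes & $8$\\
$\cY(0,0)$ & $(\frac12,\bt)$ & $4$ & no & $10$\\
$\cY(\lm,1)$, $\lm\neq0,1$ & $(\frac12,\frac14)$ & $4$ & no & $7$\\
$\cY(1,1)$ & $(\frac12,\frac14)$ & $4$ & no & $9$\\
$\widehat\cY(1,0)$ & $(\frac12,\frac14)$ & $4$ & no & $10$
\end{tabular}
\caption{The algebras in Theorem~\ref{main}. In the first six rows, $a\in\lla b,c\rra$.}\label{list}
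\end{table}

The algebras in case (2) are known \cite{HRS,GS}. For the others, the theorem gives a sharp bound.

\begin{corollary}\label{bound}
Suppose that $n\geq3$ and that $a$ does not annihilate both $b$ and $c$. If $(\al,\bt)\neq(2,\frac12)$, then $\dim A\leq15$. If moreover $n\notin\{3,4,6\}$, then $\bt=\frac12$ and $\dim A\leq4$.
\end{corollary}

Some specialisations of these algebras have appeared before. For $(\frac14,\frac1{32})$ in characteristic $0$, the shapes with $n=4$ and $n=6$ fall within the computer enumerations \cite{KMS,McI}, and the configuration in $6\A^+$ occurs in work of Lam and Yamauchi on Ising vectors \cite{LY}. The algebra $6\J^+$ is built with the double axes of \cite{GJMSS}. The algebras $4\OO^+$ and $4\OO^{++}$ are modelled on the weight two space of a lattice vertex algebra $V_L^+$, and $\cH^+$ is a split spin factor \cite{split} over a ring. The use of $\sg_a$ and of the pair $b,c^{\sg_a}$ comes from \cite{MS}. Our proofs need no computer calculation, but they rely on the classification of $2$-generated algebras, including the recent preprint \cite{FMMT}. We do not treat skew axets. Nor do we treat characteristics $3$, $5$ and $7$, where odd $n$ is covered by \cite{MS}.

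Section~\ref{sec:back} collects the results we quote, and Section~\ref{sec:ex} constructs the algebras. Section~\ref{sec:fix} contains the basic identities for the fixed axis. Sections~\ref{sec:half}, \ref{sec:six} and \ref{sec:four} deal with $\bt=\frac12$, with $n=6$ and with $n=4$. The cases are assembled in Section~\ref{sec:end}.

\section{Background}\label{sec:back}

Throughout, $\FF$ is as in Theorem~\ref{main}, algebras are commutative, and $0,1,\al,\bt$ are distinct. We write $\la\ \ra$ for span, $\lla\ \rra$ for the subalgebra generated, and $C_\lm(x)$ for the $\lm$-eigenspace of $\ad_x$ on an algebra $C$.

\subsection{Points and axes}

Let $\eta\neq0$. A non-zero idempotent $x\in C$ is an \emph{$\eta$-point} if there are an automorphism $\sg_x$ fixing $x$, with $\sg_x^2=1$, and a linear functional $\ph_x$ such that
\begin{equation}\label{point}
xy=\tfrac\eta2(y-y^{\sg_x})+\ph_x(y)x\qquad\text{for all }y\in C.
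\end{equation}
Then $\sg_x$ has fixed space $\la x\ra\oplus C_0(x)$, and it preserves every subalgebra containing $x$. Both $\sg_x$ and $\ph_x$ are determined by $x$. This is clear for $\eta\neq1$. For $\eta=1$, if two candidates negate $y\neq0$ and $y+\ell x$ respectively, then $y^2$ and $(y+\ell x)^2$ lie in their common fixed space, so $\ell=0$.

For $\eta\neq1$, a \emph{Jordan axis} of type $\eta$ is an $\eta$-point for which $C_0(x)$ is a subalgebra. This condition is automatic if $C$ has a Frobenius form with $(x,x)\neq0$. An \emph{axis} of $A$ always means a primitive $\cM(\al,\bt)$-axis. So $\tau_x$ is an automorphism negating exactly $A_\bt(x)$, and $x$ is a Jordan axis of type $\al$ in the fixed subalgebra $A^{\tau_x}$. Thus $\sg_x$ is an automorphism of $A^{\tau_x}$, and we extend $\ph_x$ by zero on $A_\bt(x)$. The Seress Lemma says that $x(yw)=(xy)w$ whenever $xw=0$.

Two $\eta$-points are \emph{orthogonal} if $xy=0$, and \emph{collinear} if $\ph_x(y)=\ph_y(x)=\frac\eta2$. In the second case they have a \emph{third point} $x\wedge y=x^{\sg_y}=y^{\sg_x}$, and $xy=\frac\eta2(x+y-x\wedge y)$.

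\begin{theorem}[\cite{HRS,HSS,GS}]\label{jordan}
\begin{enumerate}
\item Two Jordan axes of type $\eta\neq\frac12$ are equal, orthogonal or collinear.
\item An algebra generated by Jordan axes of type $\frac12$ has a Frobenius form with $(x,\cdot)=\ph_x$ for each axis $x$. With two generators it has dimension at most $3$. With three generators $x,y,z$ it is a quotient of a Jordan algebra $\cG$ with basis $x,y,z,xy,yz,zx,x(yz),y(zx),z(xy)$. This algebra depends only on $(x,y)$, $(y,z)$, $(z,x)$ and $(xy,z)$, and exists for all values of them.
\end{enumerate}
\end{theorem}

For type $\frac12$, equation \eqref{point} gives $x(xy)=\frac12(xy+\ph_x(y)x)$ and $\ph_y(y^{\sg_x})=(1-2\ph_x(y))^2$. If $xz=0$ in (2), then the algebra is spanned by $x$, $z$ and the four images of $y$ under $\sg_x$ and $\sg_z$. We write $\cT(\lm,\nu)$ for the largest such algebra with $(x,y)=\lm$ and $(z,y)=\nu$. For $\lm\nu\neq0$ it is the $6$-dimensional algebra of symmetric tensors on a quadratic space. The algebra $\cT(0,\frac14)$ also has dimension $6$, as it occurs inside $\cY(0,0)$ below.

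We write $M_\eta(S_4)$ and $M_\eta(3^2{:}2)$ for the Matsuo algebras on the six transpositions of $S_4$ and on the affine plane of order $3$. The next lemma is the usual argument for Fischer spaces. We include it because we also need it for $\eta=\frac12$ and $\eta=1$.

\begin{lemma}\label{fischer}
Let $x,y,z$ be $\eta$-points, with $y$ collinear with $x$ and $z$.
\begin{enumerate}
\item If $xz=0$, then $\lla x,y,z\rra$ is a quotient of $M_\eta(S_4)$.
\item If $z$ is collinear with $x$ and $x\wedge y$, then it is a quotient of $M_\eta(3^2{:}2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), take $x$, $z$ and the images of $y$ under $\sg_x,\sg_z$. This set is $\sg_y$-invariant, since $y^{\sg_x\sg_z\sg_y}=x^{\sg_y\sg_z\sg_y}=x^{\sg_z\sg_y\sg_z}=y^{\sg_x\sg_z}$. In (2), take $x$, $y$, $w=x\wedge y$ and the images of $z$ under $\sg_x,\sg_y$. This set is $\sg_z$-invariant, since $z^{\sg_x\sg_y\sg_z}=x^{\sg_y\sg_z\sg_y}=z^{\sg_w\sg_y}$. In both cases the involutions act as on the stated Fischer space, and each pair of points is conjugate to a pair in the hypothesis. So \eqref{point} gives the products.
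\end{proof}

\subsection{$2$-generated algebras}

Let $B=\lla b,c\rra$. We number its axes $b_i$, $i\in\Z$, so that $b_0=b$, $b_1=c$ and $\tau_i=\tau_{b_i}$ maps $b_j$ to $b_{2i-j}$. The notation for the algebras is that of \cite{MS,MM}.

\begin{theorem}[\cite{Yabe,FM,FMM,FMMT}]\label{two}
If $B$ has axet $X(n)$ with $n\geq3$, then it is a quotient of one of:
\begin{enumerate}
\item $3\C(\bt)$ or $3\A(\al,\bt)$, with $n=3$, or $5\A(\al,\frac{5\al-1}8)$, with $n=5$;
\item $4\A(\frac14,\bt)$, $4\J(2\bt,\bt)$, $4\B(\al,\frac{\al^2}2)$, $4\Y(\al,\frac{1-\al^2}2)$, $4\Y(\frac12,\bt)$, or $Q_2(\bt)$ of type $(2\bt,\bt)$, with $n=4$;
\item $6\A(\al,\frac{-\al^2}{4(2\al-1)})$, $6\J(2\bt,\bt)$ or $6\Y(\frac12,2)$, with $n\mid6$;
\item $S(\delta)$, $\widehat S(2)^\circ$, $\IY_3(\al,\frac12,\mu)$ or $\IY_5(\al,\frac12)$, with $\bt=\frac12$;
\item the Highwater algebra $\cH$, of type $(2,\frac12)$.
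\end{enumerate}
\end{theorem}

The preprint \cite{FMMT} is needed only because we do not assume that $B$ is symmetric. We use the following properties, which can be read from the multiplication tables in \cite{MS,survey,MM,GJMSS}.

\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item Let $T$ be the shift on sequences. Put $F_\mu=(T-1)(T^2-2\mu T+1)$ for $\mu\neq1$, and $F_1=(T-1)^5$. Call $B$ \emph{conic} if $\bt=\frac12$ and some $F_\mu$ annihilates $(b_i)$. The algebras in (4) are conic, and so is any algebra with $\bt=\frac12$ and $n=3$. For $\mu\neq1$, the algebra $\IY_3(\al,\frac12,\mu)$ has basis $z,u,v_0,v_1$, where $z$ is a Jordan axis, $b_i=\frac12(\al z+u+v_i)$, and
\begin{equation}\label{spin}
\begin{gathered}
zu=0,\quad zv_i=\al v_i,\quad u^2=(1+\al)u,\quad uv_i=(1-\al^2)v_i,\\
v_i^2=(1-\al)u+\al(2-\al)z,
\end{gathered}
\end{equation}
with $v_0v_1=\mu v_0^2$. A conic algebra in (4) with $n=4$ or $6$ is $S(0)$ or $S(1)$, or is a quotient of $\IY_3$ with $\mu=0$ or $\frac12$. In the latter case, opposite axes are collinear with third point $z$.

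\item If $(\al,\bt)=(2,\frac12)$, then $B$ is a quotient of $\cH$ or a spin factor $S(\delta)$ with $\delta\neq2$ \cite[Theorem 11.2]{FMM}. In both cases $s_{|i-j|}=b_ib_j-\frac12(b_i+b_j)$ depends only on $|i-j|$. The $b_i$ and the $s_j$, $j\geq1$, are a basis of $\cH$, and there $\ph_{b_i}(b_j)=1$. In $S(\delta)$ we have $\ph_b(c)=\frac14(2+\delta)$.

\item The algebras $6\A$ and $6\J$ have a Jordan axis $z=b_i\wedge b_{i+3}$ fixed by the Miyamoto group. The $b_i$, $z$ and one more fixed vector form a basis. In $6\A$ this vector is $y$, where $zy=0$, $y^2\in\la y\ra$ and
\begin{align*}
b_ib_{i+2}&=\tfrac\al4(b_i+b_{i+2})+\tfrac{\al(3\al-1)}{4(2\al-1)}b_{i+4}-\tfrac{\al(5\al-2)}{8(2\al-1)}y,\\
b_iy&=\tfrac{\al(3\al-2)}{4(2\al-1)}(2b_i-b_{i-2}-b_{i+2}+y).
\end{align*}
In $6\J$ it is $w$, and $\sg_{b_0}$ interchanges $w$ with $b_1+b_{-1}$. The two families have the same type only for $\al=\frac25$, where they coincide.

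\item In $6\Y$, the axes $b_0,b_2,b_4$ span $3\C(2)$, and $\ph_{b_i}(b_j)=1$. The vector $b_3-b_0$ is fixed by the Miyamoto group and annihilates $b_0-b_2$.

\item For $n=4$, put $\bar b=b_2$, $\bar c=b_3$, $p_b=b+\bar b$, $d_b=b-\bar b$, and similarly for $c$. For collinear pairs put $z_b=b\wedge\bar b$ and $z_c=c\wedge\bar c$.
\begin{itemize}
\item In $4\A$, $4\J$ and $S(0)$, both pairs are orthogonal.
\item In $Q_2(\bt)$, one pair is orthogonal and its sum is the third point of the other, which is collinear.
\item In $4\B$, we have $z_b=z_c$ and $bp_c=\bt(d_b+z_b)$. The last formula also holds in $\IY_3(-1,\frac12,0)$.
\item In $4\Y(\al,\frac{1-\al^2}2)$, we have $z_bz_c=0$ and $p_b-\al z_b=p_c-\al z_c$.
\item The algebra $4\Y(\frac12,\bt)$ has orthogonal idempotents $z,e_b,e_c$. The space $\la z,e_b,d_b\ra$ is a spin factor with identity $z+e_b$, and $p_b=4\bt z+2(1-2\bt)e_b$ and $be_c=0$. The same holds with $b$ and $c$ interchanged. For $\al=\frac12$, every algebra in (2) other than $Q_2(\frac14)$ has this form.
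\end{itemize}
\end{enumerate}

\section{The examples}\label{sec:ex}

This section proves the converse part of Theorem~\ref{main}. In each example the listed basis is obtained from $a,b,c$ by applying Miyamoto involutions and taking products, so these three axes generate the algebra.

\subsection{The algebra $\cH^+$}

Let $R=\FF[t]\oplus\FF\oplus\FF$, with identities $e,f_0,f_1$ in the summands, and put $e_i=e+f_i$. Let $E=Rv_0\oplus Rv_1$, where $Rv_i\cong Re_i$. Give $E$ the symmetric $R$-bilinear form with $(v_i,v_i)=e_i$ and $(v_0,v_1)=t$. On $\cH^+=\FF a\oplus R\oplus E$, keep the product of $R$ and set
\[
a^2=a,\quad a\cdot R=0,\quad a\cdot v=2v,\quad r\cdot v=-rv,\quad v\cdot w=-3(v,w)
\]
for $r\in R$ and $v,w\in E$. Clearly $a$ is a Jordan axis of type $2$. Let $b=a+\frac12(3e_0+v_0)$ and $c=a+\frac12(3e_1+v_1)$.

The $\frac12$-eigenspace of $b$ is $v_0^\perp\cap e_0E$, and negating it is an isometry of $E$. The $0$-eigenspace is spanned by $f_1$ and the vectors $r+rv_0$, and the $2$-eigenspace by $f_1v_1$ and the vectors $3r-rv_0$, for $r\in Re_0$. The fusion law follows from
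\begin{gather*}
(r+rv_0)\cdot(s+sv_0)=-2(rs+rsv_0),\qquad (r+rv_0)\cdot(3s-sv_0)=2(3rs-rsv_0),\\
(3r-rv_0)\cdot(3s-sv_0)=6(rs+rsv_0).
\end{gather*}
So $b$ and $c$ are axes. Let $v_i$ be twice the $E$-component of $b_i$. Then $ev_{i+1}+ev_{i-1}=2tv_i$. Hence the $ev_i$ are an $\FF$-basis of $eE$, and the $e(v_0,v_j)$, $j\geq0$, are the Chebyshev polynomials.

\subsection{The algebras $6\A^+$ and $6\J^+$}

Let $i\in\Z_3$ and $\{j,k,l\}=\{1,2,3\}$. The algebra $6\A^+$ has a basis consisting of the $x_{ij}$, the $z_{jk}=z_{kj}$, and $y$. For each pair $j,k$, the $x_{ij}$, the $x_{ik}$, $z_{jk}$ and $y$ span a copy $B_{jk}$ of $6\A$, with $x_{ij}=b_{2i}$ and $x_{ik}=b_{2i+3}$. The $z_{jk}$ span $3\C(\al)$, and $z_{jk}x_{il}=0$. The generators are $a=z_{13}$, $b=x_{01}$ and $c=x_{22}$.

\begin{lemma}
In $A=6\A^+$, the $x_{ij}$ are axes and the $z_{jk}$ are Jordan axes.
\end{lemma}
\begin{proof}
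The group $S_3\times S_3$ acts on the two kinds of index. The identities to be checked are polynomial in $\al^{\pm1}$ and $(2\al-1)^{-1}$, so we may take $\al$ transcendental. Let $\tau$ be induced by $i\mapsto-i$. Each $x_{0j}$ acts as $\bt$ on the space negated by $\tau$.

The elements $(0j)=x_{0j}$ and $(jk)=z_{jk}$ span $M_\al(S_4)$. Let $y_0=y$, and let $y_j\in\la x_{0j},x_{1j}+x_{2j},y\ra$ be the image of $y$ under $\sg_{x_{0j}}$ in $B_{jk}^\tau$. By (P3), the $(rs)$ and the $y_r$ form a basis of $A^\tau$. The three involutions on $B_{jk}^\tau$ permute the indices $0,j,k$ naturally. Hence all the subalgebras $\la(rs),y_r,y_s\ra$ have the same multiplication, symmetric in $r$ and $s$, and $(rs)y_u=0$ for $u\neq r,s$. So $S_4$ acts on $A^\tau$, and each $(rs)$ is an $\al$-point there.

The Frobenius forms of the $B_{jk}^\tau$ and of $M_\al(S_4)$ combine to an $S_4$-invariant form on $A^\tau$. It is a Frobenius form, because three basis vectors lie in $M_\al(S_4)$, or lie in a conjugate of $B_{12}^\tau$, or give zero in every order. So each $(rs)$ is a Jordan axis of $A^\tau$, and the $x_{ij}$ are axes.

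Finally, $z=z_{jk}$ is an $\al$-point of $A$, with $\sg_z$ interchanging $j$ and $k$. The bilinear form $\ph_z(uw)$ on $A_0(z)$ is invariant under the first $S_3$ and vanishes on the vectors fixed by $\tau$. As $A$ has no sign constituent for this group, the form is zero.
\end{proof}

For $6\J^+$, take the Matsuo algebra with parameter $\bt$ on the reflections of $3^4{:}W(D_4)$. These are the pairs $(r,i)=(-r,-i)$, where $r$ is a root of $D_4$ in coordinates $\ep_0,\dots,\ep_3$ and $i\in\Z_3$. Let $6\J^+$ be the subalgebra fixed by the sign changes of $\ep_1,\ep_2,\ep_3$. It has a basis of $15$ orbit sums, namely
\[
x_{ij}=(\ep_0-\ep_j,i)+(\ep_0+\ep_j,i),\qquad z_{jk}=(\ep_j-\ep_k,0)+(\ep_j+\ep_k,0)
\]
and three sums $w_{jk}$ of four points. By \cite{GJMSS}, a sum of two orthogonal axes of the Matsuo algebra satisfies the law $\cM(2\bt,\bt)$. Its $1$-eigenspace is spanned by the two summands, and its involution is the product of theirs. So the $x_{ij}$ and $z_{jk}$ are axes of $6\J^+$, and $\tau_{z_{jk}}=1$. We choose $a,b,c$ as for $6\A^+$.

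\subsection{Fibre products}

A \emph{weight} is an algebra homomorphism onto $\FF$. For algebras with weights, $A_1\times_\FF A_2$ is the subalgebra of $A_1\oplus A_2$ on which the two weights agree. If $x_1$ and $x_2$ are axes of weight $1$, then $(x_1,x_2)$ is an axis of this subalgebra. If $x_1$ has weight $0$, then so is $(x_1,0)$. The algebra $3\C(2)=\lla x,y\rra$ has a weight which is $1$ on its axes.

Take $\cG=\lla g_0,g_1,g_2\rra$ with $(g_1,g_2)=1$ and the other three parameters zero. It maps onto $\FF\oplus\FF$ with $g_0\mapsto(1,0)$ and $g_1,g_2\mapsto(0,1)$, so $\ph_{g_1}$ is a weight. Let $6\Y^+=\cG\times_\FF3\C(2)$, with $a=(g_0,0)$, $b=(g_1,x)$ and $c=(g_2,y)$.

In $4\Y(2,-\frac32)=\lla b_0,b_1\rra$, the element $z_b$ is a Jordan axis (see below) and $\ph_{z_b}$ is a weight. Let $4\Y^+=4\Y(2,-\frac32)\times_\FF3\C(2)$, with $a=(z_b,x)$, $b=(b_0,y)$ and $c=(b_1,0)$.

\subsection{Gluing}

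The remaining examples come from the following observation.

\begin{lemma}\label{glue}
Let $A=A^0\oplus A^1\oplus A^2$, where $A^0A^i\subseteq A^i$, $A^iA^i\subseteq A^0$ and $A^1A^2=0$. Let $b$ be a Jordan axis of type $\al$ in $A^0\oplus A^1$ whose component in $A^0$ acts as $\bt$ on $A^2$. Let $c$ satisfy the same with $A^1$ and $A^2$ interchanged. Let $a\in A^0$ be a Jordan axis of type $\al$ in both $A^0\oplus A^1$ and $A^0\oplus A^2$. Then $a,b,c$ are axes of $A$ and $\tau_a=1$. If $b,c\notin A^0$, then their axet is $X_1(1+4)$.
\end{lemma}
\begin{proof}
Negating $A^2$ is an automorphism, and $b$ acts as $\bt$ on $A^2$. So $b$ is an axis with this automorphism as $\tau_b$, and similarly for $c$. The eigenspaces of $a$ respect the decomposition, and $A^1A^2=0$, so $a$ is a Jordan axis of $A$.
\end{proof}

The algebras $4\B$, $4\Y(\al,\frac{1-\al^2}2)$ and $4\Y(\frac12,\bt)$ have this form, with $A^1=\la d_b\ra$ and $A^2=\la d_c\ra$. We may take $a=z_b$, $z_b$ and $z$ respectively. In $\IY_3$, $6\A$ and $6\J$ we take $a=z$.

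\medskip\noindent\textbf{The algebras $4\B^+$ and $Q^+$.}
Let $M=\lla a,z,b\rra$, where $az=0$ and $b$ is collinear with $z$. We take $M=M_\al(S_4)$ if $\al\neq\frac12$, and $M=\cT(\lm,\frac14)$ if $\al=\frac12$. For $4\B^+$, let $N=3\C(\al)=\la c,\bar c,z\ra$ and $\zeta=\al$. For $Q^+$, let $N=\la c,\bar c\ra$ with $c\bar c=0$, and put $z=c+\bar c$ and $\zeta=1$. In both cases $z$ is a $\zeta$-point of $N$.

Identify the two copies of $z$, and let the kernel of $\ph_z$ in $M$ annihilate its kernel in $N$. Let $A^1\subset M$ and $A^2\subset N$ be the spaces negated by $\sg_z$. Then $A^0\oplus A^1=M\oplus N_0(z)$ and $A^0\oplus A^2=N\oplus M_0(z)$ are direct sums of algebras. So Lemma~\ref{glue} applies with $\bt=\frac12\al\zeta$.

\medskip\noindent\textbf{The algebras $4\OO^+$ and $4\OO^{++}$.}
Let $J$ be generated by $2\al$-points $p_a,p_b,p_c$, as follows.
\begin{center}
\begin{tabular}{c|c|c}
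 & $4\OO^+$ (with $p_ap_c=0$) & $4\OO^{++}$\\ \hline
$\al=2\bt$ & $M_{2\al}(S_4)$ & $M_{2\al}(3^2{:}2)$\\
$\al=\frac14$ & $\cT(\frac14,2\bt)$ & $\cG$
\end{tabular}
\end{center}
In $\cG$ we take $(p_a,p_b)=(p_a,p_c)=\frac14$, $(p_b,p_c)=2\bt$ and $(p_ap_b,p_c)=\frac1{16}$. Put $p_{b'}=p_a\wedge p_b$ and, for $4\OO^{++}$ only, $p_{c'}=p_a\wedge p_c$. In every case $(p_x,p_y)=2\bt$ for $x\in\{b,b'\}$ and $y\in\{c,c'\}$.

For each of these four or five points $p_x$, adjoin a vector $d_x$ with $d_x^2=p_x$ and $wd_x=(w,p_x)d_x$ for $w\in J$. Set $d_xd_y=-\al d_z$ if $\{x,y,z\}$ is $\{a,b,b'\}$ or $\{a,c,c'\}$, and let the other products $d_xd_y$ be zero. Put $x=\frac12(p_x+d_x)$. Let $A^0=J\oplus\la d_a\ra$, $A^1=\la d_b,d_{b'}\ra$, and $A^2=\la d_c\ra$ or $\la d_c,d_{c'}\ra$.

On $A^0\oplus A^1$, extend $\sg_{p_b}$ by fixing $d_b$ and interchanging $d_a$ and $d_{b'}$. This is an automorphism for which $b$ satisfies \eqref{point}. The same works for $a$, and for $a$ and $c$ in $A^0\oplus A^2$. Declaring the $d_x$ orthonormal and perpendicular to $J$ gives a Frobenius form, so these points are Jordan axes. Now Lemma~\ref{glue} applies.

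\medskip\noindent\textbf{The algebras $\cY$.}
Here $\al=\frac12$. Let $\Lambda=\bar\FF[\xi,\omega]/(\xi,\omega)^2$. Let $V$ be the $\Lambda$-module with orthogonal basis $\ep_z,\ep_b,\ep_c,\ep_0$ of norms $1,1,1,\gamma$. Symmetrising the associative product $(u\otimes v)(u'\otimes v')=(v,u')u\otimes v'$ makes $V\otimes_\Lambda V$ a Jordan algebra. Write $[ij]$ and $\{ij\}$ for $\ep_i\otimes\ep_j\pm\ep_j\otimes\ep_i$, and put $z=\ep_z\otimes\ep_z$, $e_b=\ep_b\otimes\ep_b$ and $e_c=\ep_c\otimes\ep_c$. With $\kappa^2=2\bt(2\bt-1)$, let
\[
a=v\otimes v,\quad b=2\bt z+(1-2\bt)e_b+\kappa\{zb\},\quad c=2\bt z+(1-2\bt)e_c+\kappa\{zc\}.
\]
The table gives $v$, $\gamma$, and the vectors which must be added to $z,e_b,e_c$, to $\{zb\}$ and to $\{zc\}$ to obtain $\bar\FF$-bases of $A^0$, $A^1$ and $A^2$.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c|c}
 & $v$ & $\gamma$ & $A^0$ & $A^1$ & $A^2$\\ \hline
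$\cY(\lm,0)$ & $\sqrt\lm\,\ep_b+\ep_0$ & $1-\lm$ & $[00],[b0]$ & $\{z0\}$ & \\
$\cY(0,0)$ & $\xi\ep_b+\omega\ep_c+\ep_0$ & $1$ & $[00],\xi[b0],\omega[c0]$ & $\xi\{z0\}$ & $\omega\{z0\}$\\
$\cY(\lm,1)$ & $\sqrt\lm\,\ep_z+\sqrt{1-\lm}\,\ep_c$ & $1$ & $[zc]$ & $\{bc\}$ & \\
$\cY(1,1)$ & $\ep_z+\xi\ep_b+\omega\ep_c$ & $1$ & $\xi[zb],\omega[zc]$ & $\omega\{bc\}$ & $\xi\{bc\}$\\
$\widehat\cY(1,0)$ & $\omega\ep_z+\ep_b+\ep_0$ & $0$ & $[00],[b0],\omega[zb]$ & $\{z0\}$ & $\omega\{bc\}$
\end{tabular}
\end{center}
In the last three rows $\bt=\frac14$. In the last row we also impose $\omega\ep_0=0$, which is allowed since $\ep_0$ lies in the radical of $V$.

Multiplying the tensors shows that $A^0\oplus A^1$ and $A^0\oplus A^2$ are Jordan subalgebras. The idempotents $a,b,c$ have rank one, and $xwx\in\bar\FF x$ for each of them and each basis vector $w$ of the relevant subalgebra. So they are primitive, and hence Jordan axes. The symmetric part of $c$ acts as $\bt$ on $\{zb\}$ and $\{z0\}$, and as $\frac12-\bt$ on $\{bc\}$, and similarly for $b$. We redefine $A^1A^2=0$ and apply Lemma~\ref{glue}. The two labels of each algebra are $\ph_a(z+e_b)$ and $\ph_a(z+e_c)$. The structure constants found in Section~\ref{sec:four} lie in $\FF$, so $a,b,c$ generate an $\FF$-form.

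\section{The fixed axis}\label{sec:fix}

From now on $A$ is as in Theorem~\ref{main}. Since $\tau_a$ fixes the generators, it is trivial, so $a$ is a Jordan axis of $A$. Write $y'=y^{\sg_a}$. The group $D$ generated by $\tau_b$ and $\tau_c$ fixes $a$, and so commutes with $\sg_a$. In particular, $\tau_{b_i'}=\tau_i$. Put $B=\lla b,c\rra$ and $B^*=\lla b,c'\rra$.

If $x$ is an idempotent with $x'=x$, then $ax=\ph_a(x)a$ with $\ph_a(x)\in\{0,1\}$. Hence
\begin{equation}\label{fixedidem}
\text{if $x'=x$ and $x$ is primitive in $\lla a,x\rra$, then $x=a$ or $ax=0$.}
\end{equation}

If $ab=ac=0$, then $B\subseteq A_0(a)$ and we have case (1) of the theorem. If $n=2$, then $D=1$ and we have case (2). So we may assume that $ab\neq0$ and $n\geq3$. If $n$ is odd, then $c$ is conjugate to $b$, so $c'\neq c$. Also $c'\notin b^D$, since $c$ is the only axis there with involution $\tau_c$. Thus $B^*$ has axet $X(2n)$, and we replace $c$ by $c'$. So we assume that
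\[
ab\neq0\quad\text{and}\quad n=2m,\quad 2\leq m\leq\infty.
\]

To show that $A$ is a quotient of an algebra in Table~\ref{list}, we find a spanning set whose products are \emph{determined} by the hypotheses of the case. The algebra in the table satisfies the same hypotheses, and the corresponding elements form a basis of it. This gives the quotient map.

When an axis $x$ is under discussion, $y^\pm$ denotes $\frac12(y\pm y^{\tau_x})$.

\begin{lemma}\label{uv}
Let $x$ be an axis with $\tau_x\in D$ which is collinear with $a$ in $A^{\tau_x}$. Put $u=x+x'-\al a$ and $v=x-x'$.
\begin{enumerate}
\item The elements $a,u,v$ multiply as $z,u,v_i$ do in \eqref{spin}.
\item On $A_\bt(x)$, we have $\ad_v=0$ and $\ad_u=2\bt-\al\,\ad_a$.
\item If $y\in A^{\tau_x}$ and $ay=\al y$, then
\[(\ad_u-2\al+\al^2)(\ad_u-\tfrac\al2+\al^2)y=(1-2\al)\ph_x(y)v.\]
\item If $y\in A^{\tau_x}$ and $ay=0$, then $(\ad_u-\frac\al2+\al^2)(vy)=(1-\al)\ph_x(y)v$.
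\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is a calculation in $3\C(\al)$, and (2) holds because $\tau_x=\tau_{x'}$. The involutions $\sg_a,\sg_x,\sg_{x'}$ give an action of $S_3$ on $A^{\tau_x}$. In (3), the vector $w=y-y^{\sg_x}-y^{\sg_{x'}}$ is negated by all three, so $uw=(2\al-\al^2)w$. By \eqref{point},
\[
(\ad_u-\tfrac\al2+\al^2)y=\tfrac\al2w+\ph_x(y)v,
\]
and (3) follows. In (4), we have $vy=\frac\al2\tilde y+\ph_x(y)v$, where $\tilde y=y^{\sg_{x'}}-y^{\sg_x}$. The displayed formula applies to $\tilde y$, with $w=0$ and $\ph_x(\tilde y)=-\ph_x(y)$. This gives (4).
\end{proof}

When $b_i$ is collinear with $a$, we write $u_i,v_i$ for these vectors, so $2b_i=\al a+u_i+v_i$. By (1), $v_j=\pm v_i$ implies $u_j=u_i$. In particular, $v_0\neq v_2$.

\section{Algebras with $\bt=\frac12$}\label{sec:half}

Here $\al\neq\frac12$, so $a$ is collinear with every $b_i$ that it does not annihilate.

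\subsection{Conic algebras}

\begin{lemma}\label{conic1}
If $B$ is conic, then $ac\neq0$.
\end{lemma}
\begin{proof}
Otherwise $\ph_a(b_i)$ is alternately $\frac\al2$ and $0$. Then $F_\mu(-1)=0$, so $\mu=-1$ and $b_2-b_0=b_1-b_3\in A_0(a)$. This gives $v_0=v_2$, a contradiction.
\end{proof}

\begin{proposition}\label{conic2}
If $\al\neq2$ and both $B$ and $B^*$ are conic, then $A$ is a quotient of $\IY_3(\al,\frac12,\mu)$ for some $\mu\neq1$.
\end{proposition}
\begin{proof}
The axes of $B^*$ are $\frac12(\al a+u_i+(-1)^iv_i)$. Let $F_\kappa$ and $F_{\kappa^*}$ be the polynomials for $B$ and $B^*$. Then $(u_i)$ is annihilated by both, while $(v_i)$ is annihilated by $F_\kappa(T)$ and $F_{\kappa^*}(-T)$. If $\kappa\neq\kappa^*$, then $\gcd(F_\kappa,F_{\kappa^*})=T-1$, so $u_i$ is constant. If $\kappa=\kappa^*\neq0$, then $\gcd(F_\kappa(T),F_\kappa(-T))$ divides $T^2-1$, contradicting $v_0\neq v_2$. If $\kappa=\kappa^*=0$, then $v_{i+2}=-v_i$. So $u_{i+2}=u_i$, and $F_0$ again shows that $u_i$ is constant.

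Write $u=u_i$ and take $x=b$. Then $uv_1^+=(1-\al^2)v_1^+$, so Lemma~\ref{uv}(3) gives $(1-\frac\al2)v_1^+\in\la v_0\ra$. Say $v_1^+=\mu v_0$. Then $v_0v_1=v_0v_1^+=\mu v_0^2$, and $a,u,v_0,v_1$ multiply as in (P1). If $\mu=1$, we replace $c$ by $c'$, which changes the sign of $\mu$.
\end{proof}

\subsection{The type $(2,\frac12)$}

In this subsection $(\al,\bt)=(2,\frac12)$, and $(u+3)y$ means $uy+3y$. Suppose that $ab_i\neq0$. Let $W_i$ be the common kernel of $\ph_a$, $\ph_{b_i}$ and $\ph_{b_i'}$. It is invariant under multiplication by $a$, $u_i$ and $v_i$. On the $S_3$-module $W_i\cap A^{\tau_i}$, equation \eqref{point} reads $\ad_x=1-\sg_x$. Let $\Pi_i$ be the projection of this module onto the sum of its $2$-dimensional irreducible submodules. Then, on this module,
\begin{equation}\label{proj}
\ad_{v_i}=\sg_{b_i'}-\sg_{b_i},\qquad \ad_{v_i}^2=3\Pi_i,\qquad \ad_{u_i}=3\sg_a\Pi_i.
\end{equation}

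\begin{lemma}\label{hw1}
The vector $u_0$ is fixed by $D$, and $\ph_b(b_2)=1$.
\end{lemma}
\begin{proof}
By (P2) for $B$ and $B^*$, the vector $b_0b_2-\frac12(b_0+b_2)$ equals both $b_1b_3-\frac12(b_1+b_3)$ and its image under $\sg_a$. So its component in $A_2(a)$ vanishes, which says that
\[
P:=(u_0+3)v_2=-(u_2+3)v_0.
\]
Take $x=b$, and put $\lm=\ph_b(u_2)$ and $\mu=\ph_b(v_2)$. Lemma~\ref{uv} gives $u_0P=-3\mu v_0$ and $(u_0+3)P=\lm v_0$. Hence $3P=(\lm+3\mu)v_0$. As $\tau_1$ negates $P$, either $\lm+3\mu=0$ or $v_2=-v_0$. In the second case $u_2=u_0$. So $P=0$ in both cases, and then $\lm=\mu=0$. In particular, $\ph_b(b_2)=1$.

Now $u_2^+\in W_0$ and $v_0u_2^+=-3v_0$. Multiplying by $v_0$ gives $u_0u_2^+=3u_0$, by \eqref{proj}. Also $u_0u_2^-=u_2^-$. Therefore
\[
k:=2u_0-u_2^+=u_0u_2-u_0-u_2
\]
is fixed by both $\tau_0$ and $\tau_1$. Since $ku_0=3u_0$, we get $ku_2^-=3u_2^-$, and so $u_2^+u_2^-=(2u_0-k)u_2^-=-u_2^-$. But $u_2^2=3u_2$ gives $2u_2^+u_2^-=3u_2^-$. Thus $5u_2^-=0$. So $k=2u_0-u_2$, and applying $\tau_1$ shows that $u_0=u_2$.
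\end{proof}

\begin{lemma}\label{hw2}
We have $ac\neq0$, the algebra $B$ is a quotient of $\cH$, and $u_j,v_j\in W_i$ for all $i,j$.
\end{lemma}
\begin{proof}
Let $(y,\theta)=(c,\frac12)$ if $ac=0$, and $(y,\theta)=(u_1,-3)$ otherwise. By Lemma~\ref{uv}(2), the vector $P=v_0y-\theta v_0$ is fixed by $D$. By Lemma~\ref{uv}(4), $(u_0+3)P=-\ph_b(y)v_0$. The left side is fixed by $D$ and $v_0$ is not, so $\ph_b(y)=0$.

If $ac=0$, this gives $B=S(-2)$, contradicting Lemma~\ref{conic1}. So $ac\neq0$ and $\ph_b(c)+\ph_b(c')=2$. Each summand is $0$ or $1$, by (P2) and because $\ph_b(b_2)=(1-2\ph_b(c))^2$ in a spin factor. So both are $1$, and $B$ is a quotient of $\cH$. The situation is now symmetric in $b$ and $c$. Thus $u_0$ and $u_1$ are fixed by $D$ and $\ph_{b_i}(u_j)=0$. Since $\ph_{b_i}(b_j)=1$, also $\ph_{b_i}(v_j)=0$.
\end{proof}

\begin{proposition}\label{hw}
If $(\al,\bt)=(2,\frac12)$, then $A$ is a quotient of $\cH^+$.
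\end{proposition}
\begin{proof}
Put $e_i=\frac13u_i$, $f_0=e_0-e_0e_1$, $p_0=v_0+e_1v_0$ and $I_0=\la f_0,p_0\ra$. Define $f_1$, $p_1$ and $I_1$ symmetrically. These vectors are fixed by $D$ and lie in every $W_i$. By \eqref{proj}, $v_0p_0=-3f_0$ and $v_0f_0=-p_0$. So $I_0$ lies in the image of $\Pi_0$, whence $e_0f_0=f_0$ and $e_0p_0=-p_0$.

Let $j$ be odd, and take $\pm$ with respect to $b_j$. Then $f_0=(1-\Pi_j)e_0$ and $p_0=(1-\Pi_j)v_0^+$. So the corresponding $S_3$ acts trivially on $f_0$ and by the sign on $p_0$, and $e_1$ and $v_j$ annihilate $I_0$. Suppose that $y\in\{f_0,p_0\}$ and $x\in W_j$ satisfy $xy\in I_0$. The first formula in \eqref{proj}, applied to $x^+$, gives
\[
y(v_jx)=\pm v_j(xy)=0.
\]
Thus $I_0$ annihilates $v_jv_i$ for all $i$, and also $v_1e_0$. Applying this twice, $I_0$ annihilates $v_1(v_1e_0)=3e_0e_1$ and $v_1(v_1v_0)=3(v_0^+-p_0)$, where now $j=1$. It follows that $yf_0=ye_0$ and $yp_0=yv_0$ for $y\in I_0$, and that $I_0I_1=0$. The symmetric statements hold for $I_1$.

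Finally, expanding $b_0b_j$ and $b_1b_{j+1}$ gives
\[
4s_j=\begin{cases}9e_0e_1-3e_0-3e_1+v_0v_j+3(p_0+p_1)&\text{for $j$ odd,}\\ 3e_0+v_0v_j=3e_1+v_1v_{j+1}&\text{for $j$ even.}\end{cases}
\]
By \eqref{proj}, $a$ annihilates $v_0v_j$ and $e_0$ acts on it as $1$. So the products of $a$, $e_0$, $I_0$ and $I_1$ with each other, with the $b_i$ and with the $s_j$ are determined. The remaining products are those of $\cH$. Hence $A$ is spanned by $a,e_0,f_0,f_1,p_0,p_1$, the $b_i$ and the $s_j$. In $\cH^+$ these elements form a basis.
\end{proof}

\section{Algebras with axet $X_1(1+6)$}\label{sec:six}

Here $m=3$, so $D\cong S_3$ and $\tau_{i+3}=\tau_i$. As in Section~\ref{sec:fix}, the algebra $C=\lla b_0,b_2'\rra$ has axet $X(6)$, with $b_0$ opposite to $b_0'$. Similarly, either $b_3'=b_0$, or $B^*$ has axet $X(6)$ with $b_0$ opposite to $b_3'$.

\begin{proposition}\label{sixAJ}
If $B$ is a quotient of $6\A$ or $6\J$, then either $A=B$, with $a=z$, or $A$ is a quotient of $6\A^+$ or $6\J^+$.
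\end{proposition}
\begin{proof}
By our assumption on the characteristic, $(\al,\bt)$ is not $(2,\frac12)$ or $(\frac12,2)$. So $C$, and $B^*$ if it has six axes, is a quotient of $6\A$, $6\J$ or $\IY_3$, or is $S(1)$. In the last case $B$ is a quotient of $6\A$ and $b_0b_2=\frac14(b_0+b_2-b_4)$. Applying $\ph_z$ and comparing with (P3) gives $\al=\frac25$, whence $\bt=\frac15$. This is impossible, as $\bt=\frac12$. So in these algebras opposite axes are collinear, and their third point is fixed by $D$.

Next we show that $a$ is collinear with $b$. This is clear unless $(\al,\bt)=(\frac12,\frac14)$. In that case let $z_C=b_0\wedge b_0'$. The simple algebra $3\C(\frac12)=\la b_0,b_0',z_C\ra$ must be all of $\lla a,b\rra$. So $a\in\la r,z_C\ra$, where $r=b_0+b_0'$. If $r$ were fixed by $D$, then it would act on $b_2-b_4$ as $2\bt$. It would also act as $1$, since $rb_i=b_i+\frac\al2(r-z_C)$ for even $i$. Hence $r$ is not fixed, and $a=z_C$. By symmetry, $a$ is collinear with $c$ if $ac\neq0$.

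Suppose that $ac\neq0$. If $b_3'=b_0$, then $a=b_0\wedge b_3=z$ and $A=B$. Otherwise $b_0$ is collinear with $a$, $b_3$ and $b_3'$. Put $z^*=b_0\wedge b_3'$. In the affine plane of Lemma~\ref{fischer}(2), we have $b_0'=z\wedge z^*$. So $b_0'$ is fixed by $D$, a contradiction.

Now let $ac=0$. Put $x_{i1}=b_{2i}$, $x_{i2}=b_{2i+3}$ and $x_{i3}=b_{2i}'$, and also $z_{12}=z$, $z_{13}=a$ and $z_{23}=z'$. By Lemma~\ref{fischer}(1), the points $(0j)=x_{0j}$ and $(jk)=z_{jk}$ multiply as in $M_\al(S_4)$, and $S_4$ acts on $A^{\tau_0}$. Conjugating by $D$ gives $z_{jk}x_{il}=0$ for $\{j,k,l\}=\{1,2,3\}$. It also shows that $\sg_{z_{jk}}$ fixes $h_l=x_{1l}+x_{2l}$ and interchanges $h_j$ and $h_k$. Put $B_{12}=B$, $B_{23}=B'$ and $B_{13}=C$.

If $C$ were a quotient of $\IY_3$, then $x_{i1}+x_{i3}$ would be independent of $i$, so $h_1+h_3=2(x_{01}+x_{03})$. Applying $\sg_{z_{23}}$ and then $D$ shows that $x_{i1}+x_{i2}$ is independent of $i$. Then $b_0-b_2=b_5-b_3\in A_0(a)$, contradicting $v_0\neq v_2$. So the $B_{jk}$ are all quotients of $6\J$ if $\al=2\bt$, and of $6\A$ otherwise.

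In the second case $\al\neq\frac25$, so by (P3) the vector $y\in B_{jk}$ is determined by $x_{0j}x_{1j}$. Hence it is the same in all three algebras, and $A$ is a quotient of $6\A^+$.

In the first case, let $w_{jk}\in B_{jk}$ be the extra vector. By (P3), $\sg_{x_{0j}}$ interchanges $w_{jk}$ and $h_k$. It maps $x_{0l}w_{jk}$ to $z_{jl}h_k=0$. So $x_{il}w_{jk}=0$ for all $i$, and $\sg_{x_{0l}}$ fixes $w_{jk}$. Also $\sg_{x_{0j}}$ maps $z_{jl}w_{jk}$ and $w_{jk}w_{jl}$ to $x_{0l}h_k$ and $h_kh_l$. These are computed in $B_{kl}^{\tau_0}$, on which we now know $\sg_{x_{0j}}$. So the products of the $x_{ij}$, $z_{jk}$ and $w_{jk}$ are determined, and $A$ is a quotient of $6\J^+$.
\end{proof}

\begin{proposition}\label{sixY}
If $B$ is a quotient of $6\Y$, then $A$ is a quotient of $6\Y^+$.
\end{proposition}
\begin{proof}
Every algebra of type $(\frac12,2)$ on $X(6)$ is a quotient of $6\Y$. Put $\lm=\ph_a(b)$. By (P4) for $C$, the vector $ab=\frac14(b-b')+\lm a$ is fixed by $D$. So $a$ annihilates $b_0-b_2$, and then so does $ab$. But $b_i(ab)=\frac12(ab+\lm b_i)$ for $i=0,2$, so $\lm=0$. Similarly, $\ph_a(c)=0$. Also $\ph_b(b_3)=\ph_b(b_3')=1$, so $\ph_b(ab_3)=0$. Thus $M=\lla a,b_0,b_3\rra$ is a quotient of the algebra $\cG$ used for $6\Y^+$, and $\ph_b$ is a weight on $M$.

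Let $L$ be the set of $y\in M$ of weight zero such that both $y$ and $y^{\sg_b}$ are fixed by $D$. This is a subalgebra. It is invariant under $\sg_b$, and hence under $\ad_b$. It contains $a$ and, by (P4), $b_3-b_0$. So $M=\la b\ra\oplus L$. For $y\in L$, the product $by$ is fixed by $D$, so $b_0y=b_2y=b_4y$. Hence $A=L+\la b_0,b_2,b_4\ra$, with the products of $6\Y^+$.
\end{proof}

\section{Algebras with axet $X_1(1+4)$}\label{sec:four}

Here $m=2$ and we use the notation of (P5). The algebra $B^*$ also has axet $X(4)$. Since $b,\bar b,b',\bar b'$ have the same Miyamoto involution,
\begin{equation}\label{act}
d_b,d_b'\text{ annihilate }A_\bt(b),\text{ and }p_b,p_b'\text{ act on it as }2\bt.
\end{equation}
This space contains $d_c$ and $d_c'$. The same holds with $b$ and $c$ interchanged.

\subsection{Orthogonal pairs}

\begin{lemma}\label{K}
Suppose that $b\bar b=0$, and let $K_b=\{y\in A^D: y^{\sg_b}=y^{\sg_{\bar b}}\}$. Then $K_b$ is a subalgebra, and $yd_b=\ph_b(y)d_b$ for $y\in K_b$. In $K_b$, the element $p_b$ is a $2\al$-point with involution $\sg_b$ and functional $\ph_b$. It is a Jordan axis if $\al\neq\frac12$. Moreover, $p_c,p_c'\in K_b$, and $\ph_b$ has value $2\bt$ on both.
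\end{lemma}
\begin{proof}
The involutions $\sg_b$ and $\sg_{\bar b}$ commute and are interchanged by $\tau_c$, so they preserve $K_b$. For $y\in A^D$ we have $\ph_b(y)=\ph_{\bar b}(y)$, so
\[
p_by=\tfrac\al2(2y-y^{\sg_b}-y^{\sg_{\bar b}})+\ph_b(y)p_b,\qquad d_by=\tfrac\al2(y^{\sg_{\bar b}}-y^{\sg_b})+\ph_b(y)d_b.
\]
The vector $y^{\sg_{\bar b}}-y^{\sg_b}$ lies in the kernel of $\ph_b$. So $y\in K_b$ if and only if $d_by\in\la d_b\ra$. The $0$-eigenspace of $p_b$ in $K_b$ is $K_b\cap A_0(b)$, and the last claim follows from \eqref{act}.
\end{proof}

\begin{proposition}\label{orth}
Suppose that $b\bar b=c\bar c=0$, that $a$ is collinear with $b$, and that $a$ is orthogonal to or collinear with $c$. Then $A$ is a quotient of $4\OO^+$ or $4\OO^{++}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{fischer}, $\lla a,b,\bar b\rra$ is a quotient of $M_\al(S_4)$. Let $\bar a$ be its point orthogonal to $a$, and put $p_a=a+\bar a$ and $d_a=a-\bar a$. In this algebra $p_b'\in K_b$, $p_a=p_b\wedge p_b'$, and $d_a,d_b,d_b'$ multiply as in $4\OO^+$. The same applies to $c$ if $ac\neq0$. So $J=\lla p_b,p_b',p_c,p_c'\rra$ lies in $K_b\cap K_b'\cap K_c\cap K_c'$.

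Thus $J$ is fixed pointwise by the four-group in $S_4$. This group contains $\sg_a\sg_{\bar a}$ and an element interchanging $a$ and $\bar a$. Hence, for $y\in J$,
\[
d_ay=\ph_a(y)d_a,\qquad p_ay=\al(y-y')+\ph_a(y)p_a.
\]
If $ac=0$, then $p_ap_c=0$. So $p_ad_c=0$ by Lemma~\ref{K}, and $d_ad_c=0$. If $ac\neq0$, let $\tilde p_a=p_c\wedge p_c'$. The displayed formula gives $p_a\tilde p_a=p_a$, and by symmetry $p_a\tilde p_a=\tilde p_a$. So $\tilde p_a=p_a$. In both cases $A=J+\la d_a,d_b,d_b',d_c,d_c'\ra$, and the products outside $J$ are as in Section~\ref{sec:ex}.

It remains to identify $J=\lla p_a,p_b,p_c\rra$. If $\al=\frac14$, then Theorem~\ref{jordan}(2) gives $\cT(\frac14,2\bt)$ or $\cG$. In the second case $(p_ap_b,p_c)=\frac14(p_a+p_b-p_b',p_c)=\frac1{16}$. If $\al=\frac12$, then $\bt=\frac14$ by (P5). For any other $\al$, Theorem~\ref{jordan}(1) shows that $p_c$ is collinear with one of the distinct axes $p_b$ and $p_b'$. So $\al=2\bt$ whenever $\al\neq\frac14$. Then $p_c$ is collinear with both, and Lemma~\ref{fischer} identifies $J$.
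\end{proof}

\begin{proposition}\label{mixed}
If exactly one of $b\bar b$ and $c\bar c$ is zero, then $A$ is a quotient of $Q^+$.
\end{proposition}
\begin{proof}
Both $B$ and $B^*$ are quotients of $Q_2(\bt)$. Let $x,\bar x$ be the orthogonal pair and $y,\bar y$ the other, and put $z=x+\bar x=y\wedge\bar y$. The same relation in $B^*$ gives $z'=z$. Now $z$ is a Jordan axis of $A^{\tau_y}$, and $z\neq a$ since $zx=x$. So $az=0$ by \eqref{fixedidem}. On $A^{\tau_x}$ the commuting adjoints of $x$ and $\bar x$ have sum zero only where both vanish, so $ax=0$. Thus $x=c$ and $y=b$.

The algebra $M=\lla a,z,b\rra$ is a quotient of $M_\al(S_4)$ or $\cT(\lm,\frac14)$. It is spanned by $a,z,b,\bar b,b',\bar b'$, which act on $d_c$ as $0,1,\bt,\bt,\bt,\bt$. Also $d_c^2=z$. So $A=M+\la d_c\ra$ has the products of $Q^+$.
\end{proof}

\subsection{Collinear pairs}

\begin{proposition}\label{coll}
Suppose that $\al\neq\frac12$, $(\al,\bt)\neq(2,\frac12)$, and that $b\bar b$ and $c\bar c$ are non-zero. Then $A$ is a quotient of $\IY_3$, $4\B$, $4\Y(\al,\frac{1-\al^2}2)$, $4\B^+$ or $4\Y^+$.
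\end{proposition}
\begin{proof}
By Proposition~\ref{conic2}, we may assume that $B$ and $B^*$ are not both conic. By (P1) and (P5), $z_b$ is equal or orthogonal to each of $z_c$ and $z_c'$. The axes $z_c$ and $z_c'$ are equal or collinear. We shall also use the following consequence of Lemma~\ref{fischer}(1), and its analogue for $c$:
\begin{equation}\label{S4}
\text{if }az_b=0\text{ and }ab\neq0,\text{ then }\ph_b(p_b-p_b')=1.
\end{equation}

Suppose first that $z_b=z_c$. Then $z_b=z_c'$ too; call this point $z$. If $a=z$, then $A=B=B^*$ is a quotient of $4\B$. Otherwise $az=0$. By (P5), $bp_c=bp_c'$. So $y=p_c-p_c'$ is annihilated by $b$ and by $b'$. It is therefore fixed by $\sg_b$ and $\sg_{b'}$, and hence by $\sg_a$. Thus $y=0$, and $ac=0$ by \eqref{S4}. By Lemma~\ref{conic1}, $B$ is a quotient of $4\B$. Now $A$ is spanned by $c$, $\bar c$ and the six points of $\lla a,z,b\rra$. Their products are given by $M_\al(S_4)$, $B$ and $B'$, so $A$ is a quotient of $4\B^+$.

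Otherwise $z_bz_c=z_bz_c'=0$, and both $B$ and $B^*$ are quotients of $4\Y$. Then $U=p_b-\al z_b=p_c-\al z_c$ satisfies $U'=U$. By \eqref{S4}, $az_b\neq0$. If $ac\neq0$, then likewise $az_c\neq0$. But then $a\in\lla z_c,z_c'\rra$, which is annihilated by $z_b$. So $ac=0$, and $0=\ph_a(U)=\al-\al\ph_a(z_b)$. Hence either $a=z_b$ and $A=B$, or $\al=2$ and $a$ is collinear with $z_b$.

In the last case, $\lla a,b,\bar b\rra$ is a quotient of $M_2(3^2{:}2)$. The translation $\sg_a\sg_{z_b}$ fixes $U$ and commutes there with the translation $\sg_{z_b}\sg_b$. So it fixes $U^{\sg_b}=\frac12(3d_b-U)$, and hence $d_b$. Thus $d_b'=-d_b$. Now we know the action of $\sg_a$ and $\ad_a$ on $B=\la z_b,z_c,U,d_b,d_c\ra$. So $A=B+\la a,z_b'\ra$ has determined products, and it is a quotient of $4\Y^+$.
\end{proof}

\subsection{The case $\al=\frac12$}

By (P5), it remains to consider the case where $\al=\frac12$ and both $B$ and $B^*$ are quotients of $4\Y(\frac12,\bt)$. The algebras $M=\lla a,b,\bar b\rra$ and $N=\lla a,c,\bar c\rra$ are Jordan algebras. Put $\lm=\ph_a(z+e_b)$ and $\nu=\ph_a(z+e_c)$. We allow $b$ and $c$ to be interchanged in this subsection.

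\begin{proposition}\label{genericY}
If $\bt\neq\frac14$, then $A=B$, with $a=z$, or $A$ is a quotient of some $\cY(\lm,0)$.
\end{proposition}
\begin{proof}
We have $b\bar b=\frac{1-4\bt}2p_b+4\bt(4\bt-1)z$, and similarly for $c$. So $z\in M\cap N$, and comparison with $B^*$ gives $z'=z$. The idempotents $z$ and $e_b$ are non-zero multiples of the corresponding Peirce components of $b$. By the fundamental formula for Jordan algebras, they are primitive in $M$. Likewise $z$ and $e_c$ are primitive in $N$. By \eqref{fixedidem}, either $a=z$ and $A=B$, or $az=0$.

In the second case, $M$ and $N$ are quotients of algebras $\cT$. So $M+N$ is spanned by $a$, $z$ and the eight images of $b$ and $c$ under $D$ and $\sg_a$. The products between $M$ and $N$ are given by $B$ and $B^*$. Hence $A=M+N$ is determined by $\lm$ and $\nu$. If both are zero, then $A$ is a quotient of $\cY(0,0)$.

So suppose that $\lm\neq0$, and hence $\ph_a(b)\neq0$. The vector $y=e_c-e_c'\in A_{1/2}(a)$ is annihilated by $b$ and $b'$. By the Seress Lemma,
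\[
0=b(ay)=(ab)y=\hf\ph_a(b)y.
\]
So $e_c'=e_c$. As $be_c=0\neq ab$, we get $ae_c=0$ from \eqref{fixedidem}. Now $a$ annihilates $z+e_c$, so $ac=0$ by the Peirce decomposition of $N$. The spanning set drops to eight elements, and $A$ is a quotient of $\cY(\lm,0)$.
\end{proof}

Now let $\bt=\frac14$. Then $b\bar b=c\bar c=0$, and $z$ need not lie in $M$ or $N$. Write $p=p_b=z+e_b$ and $q=p_c=z+e_c$. The involution $\rho=\sg_b\sg_{\bar b}$ acts on $A^D$. It negates the $\frac12$-eigenspace of $p$, and its fixed space $K_b$ is the sum of the $0$- and $1$-eigenspaces. The same holds for $\pi=\sg_c\sg_{\bar c}$, $q$ and $K_c$.

Let $a=G+x+O$ be the Peirce decomposition of $a$ in $M$, with $p$ acting on the three terms as $1,\frac12,0$. Comparing components in $a^2=a$ and $a(ap)=\frac12(ap+\lm a)$ gives
\begin{equation}\label{peirce}
x^2=(1-\lm)G+\lm O,\qquad O^2=(1-\lm)O,\qquad Ox=\tfrac{1-\lm}2x.
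\end{equation}
Let $a=\tilde G+y+\tilde O$ be the analogous decomposition in $N$ with respect to $q$.

\begin{lemma}\label{xy}
We have $qx=\nu x$. If $x=0$, then $\lm\in\{0,1\}$. If $x\neq0$ and $\lm\neq\frac12$, then $\nu\in\{0,1\}$. The symmetric statements hold for $y$.
\end{lemma}
\begin{proof}
The vector $aq-\nu a=\frac14(q-q')$ lies in $K_b$. Its component negated by $\rho$ is $qx-\nu x$, so this is zero. The second claim follows from \eqref{peirce}. Finally,
\begin{equation}\label{pprime}
p'-p=4(\lm-1)G+(4\lm-2)x+4\lm O
\end{equation}
lies in the subalgebra $K_c$, which contains $p$. So $(2\lm-1)x\in K_c$, where $q$ has only the eigenvalues $0$ and $1$.
\end{proof}

If neither $\lm$ nor $\nu$ is $0$ or $1$, then both are $\frac12$ and Proposition~\ref{orth} applies. So we assume that $\nu\in\{0,1\}$. Then $y=0$ unless $\lm\in\{0,1\}$. If $(\lm,\nu)=(\frac12,0)$, then $\tilde G=y^2=0$. So $aq=0$ and $ac=0$, and Proposition~\ref{orth} applies again. We exclude this case and, by symmetry, the case $(\lm,\nu)=(0,1)$.

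Now $x\in K_c$ and $y\in K_b$, so $k=a-x-y$ lies in $K=K_b\cap K_c$. Splitting $a^2=a$ and \eqref{peirce} under $\rho$ and $\pi$ gives
\begin{equation}\label{kxy}
\begin{gathered}
xy=0,\qquad 2kx=x,\qquad 2ky=y,\qquad k^2=k-x^2-y^2,\\
x^2=(1-2\lm)pk+\lm k,\qquad y^2=(1-2\nu)qk+\nu k.
\end{gathered}
\end{equation}
The automorphism $\rho$ preserves $K_c$ and fixes $q$, so it preserves $\ph_c$ on $K_c$. Hence $\ph_c(x)=0$ and $x^{\sg_c}=(1-2\nu)x$. Similarly, $\ph_b(y)=0$ and $y^{\sg_b}=(1-2\lm)y$. In particular, $\sg_c$ fixes $x^2$ and $\sg_b$ fixes $y^2$.

\begin{lemma}\label{kdec}
We have $k=\lm\nu z+\lm(1-\nu)e_b+\nu(1-\lm)e_c+k_0$, where $k_0$ is annihilated by $z$, $e_b$ and $e_c$. If $\nu=1$, then $k_0=0$.
\end{lemma}
\begin{proof}
In $K$, the $1$-points $p$ and $q$ are collinear, with third point $r=e_b+e_c$. So $\sg_b$ and $\sg_c$ give an action of $S_3$ on $K$, permuting $z,e_b,e_c$. We have $K=\la z,e_b,e_c\ra\oplus K^\circ$, where $K^\circ$ is the common kernel of $\ph_p,\ph_q,\ph_r$. On $K^\circ$, the adjoints of $p$ and $q$ are the projections $P=\frac12(1-\sg_b)$ and $Q=\frac12(1-\sg_c)$. No non-zero vector is fixed by one of these involutions and negated by the other.

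As $\ph_b(k)=\frac\lm2$ and $\ph_c(k)=\frac\nu2$, we can write $k=\kappa z+(\lm-\kappa)e_b+(\nu-\kappa)e_c+k_0$ with $k_0\in K^\circ$. The invariance of $y^2$ under $\sg_b$ gives $\kappa=\lm\nu$. The invariance of $x^2$ and $y^2$ also gives
\[
Q\big((1-2\lm)P+\lm\big)k_0=0,\qquad P\big((1-2\nu)Q+\nu\big)k_0=0.
\]
If $\nu=0$, then $PQk_0=0$, so $Qk_0=0$. As $\lm\neq\frac12$, we then get $QPk_0=0$, so $Pk_0=0$. Thus $S_3$ fixes $k_0$, and $p,q,r$ annihilate it.

Let $\nu=1$ and $\lm\neq0,1$. Then $y=0$ and $\tilde O=y^2=0$, so $qa=a$ and $q'=q$. Both $e_b$ and $e_b'=p'-p'q$ lie in $K_c$ and are annihilated by $q$. Now $\sg_c$ fixes them and negates $a-\frac12q$. So it negates $ae_b=\frac14(e_b-e_b')+\ph_a(e_b)a$. This gives $\frac14(e_b-e_b')+\frac12\ph_a(e_b)q=0$, and both terms must vanish. Hence $ae_b=0$ and $e_bk_0=0$. But $Qk_0=k_0$. So $e_b=\frac12(p+r-q)$ acts as $\frac12$ on the sign component of $k_0$ and as $-\frac14$ on its $2$-dimensional component, and there is no trivial component. Thus $k_0=0$.

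Finally, let $\lm=\nu=1$. Then $(1-P)k_0$ and $(1-Q)k_0$ are fixed by $S_3$, so both equal the trivial component $h$ of $k_0$. Hence $k=z+w+h$, where $S_3$ acts on $w$ by the sign, and $zw=\frac12w$. Also $O=\tilde O=h$, so $h^2=hx=hy=0$ by \eqref{peirce}. By \eqref{pprime},
\[
z'=p'q'=(p+2x+4h)(q+2y+4h)=z+2x+2y.
\]
On the other hand, $z'=z-4az+4\ph_a(z)a$. Comparing the components in $K$ gives $\ph_a(z)=1$ and $2w+4h=0$. So $w=h=0$.
\end{proof}

\begin{proposition}\label{specialY}
If $(\al,\bt)=(\frac12,\frac14)$ and $b\bar b=c\bar c=0$, then $A$ is a quotient of $4\OO^+$, $4\OO^{++}$ or one of the algebras $\cY$, $\widehat\cY$.
\end{proposition}
\begin{proof}
We may assume the situation of Lemma~\ref{kdec}. The vector $\tilde x=x^{\sg_b}=-2d_bx$ lies in $A_\bt(c)$, so $q\tilde x=\frac12\tilde x$. Applying $\sg_b$ gives $rx=\frac12x$. We also know $px$ and $qx$, so we know the action of $z,e_b,e_c$ on $x$. The same applies to $y$ and $\tilde y=y^{\sg_c}$. By \eqref{kxy}, $J=\la z,e_b,e_c,k_0,x,y\ra$ is a subalgebra with determined products.

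The vectors $z,e_b,e_c,k_0,y$ lie in $K_b$, so Lemma~\ref{K} gives their products with $d_b$. Applying $\sg_b$ to their products with $x$ gives their products with $\tilde x$. The products among $x,d_b,\tilde x$ are computed in $M$, which is a quotient of $\cT(\frac\lm2,\frac\lm2)$ spanned by $p,G,O,x,d_b,\tilde x$. The same holds for $d_c$ and $\tilde y$. Since $ad_b=\frac\lm2d_b-\frac12\tilde x$, we have $\tilde x\in\la d_b,d_b'\ra$. So $\la d_b,\tilde x\ra$ annihilates $\la d_c,\tilde y\ra$, by \eqref{act}.

Thus $A$ is spanned by $z,e_b,e_c,k_0,x,y,d_b,\tilde x,d_c,\tilde y$, with products determined by $\lm$ and $\nu$. We omit $y$ and $\tilde y$ if $\lm\neq0,1$, and we omit $k_0$ if $\nu=1$. For $\lm\neq0,1$, this leaves $8$ vectors if $\nu=0$ and $7$ if $\nu=1$. For $(\lm,\nu)=(0,0)$, $(1,0)$ and $(1,1)$, it leaves $10$, $10$ and $9$ vectors. These are the dimensions of $\cY(\lm,0)$, $\cY(\lm,1)$, $\cY(0,0)$, $\widehat\cY(1,0)$ and $\cY(1,1)$.
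\end{proof}

\section{The classification}\label{sec:end}

\begin{proof}[Proof of Theorem~$\ref{main}$]
The converse was proved in Section~\ref{sec:ex}. By Section~\ref{sec:fix}, we may assume that $ab\neq0$ and $n=2m\geq4$. If $(\al,\bt)=(2,\frac12)$, then Proposition~\ref{hw} applies. So we exclude this type.

Let $m\geq3$. By Theorem~\ref{two}, $B$ is conic, or $m=3$ and $B$ is a quotient of $6\A$, $6\J$ or $6\Y$. The latter cases are Propositions~\ref{sixAJ} and \ref{sixY}. If $B$ and $B^*$ are both conic, then Proposition~\ref{conic2} applies. If only $B$ is conic, then $B^*$ is a quotient of $6\A$ with six axes. We then replace $c$ by $c'$ and use Proposition~\ref{sixAJ}.

Let $m=2$. If exactly one of $b\bar b$ and $c\bar c$ is zero, then Proposition~\ref{mixed} applies. Otherwise we use Proposition~\ref{orth} or \ref{coll} when $\al\neq\frac12$, and Proposition~\ref{genericY} or \ref{specialY} when $\al=\frac12$.
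\end{proof}

Corollary~\ref{bound} follows by inspection of Table~\ref{list}, and the bound $15$ is attained by $6\J^+$. The table also shows for which types the fixed axis must split off.

\begin{corollary}
There is an algebra of type $(\al,\bt)$ on some $X_1(1+n)$, $n\geq3$, in which $a$ does not annihilate both $b$ and $c$, if and only if one of the following holds:
\[
\al=\tfrac14,\quad\al=\tfrac12,\quad\bt=\tfrac12,\quad\al=2\bt,\quad2\bt=\al^2,\quad2\bt=1-\al^2,\quad4\bt(1-2\al)=\al^2.
\]
For $(\frac14,\frac1{32})$ in characteristic $0$, every such algebra is a quotient of $4\B$, $4\B^+$, $4\OO^+$, $4\OO^{++}$, $6\A$ or $6\A^+$, of dimensions $5$, $8$, $10$, $14$, $8$ and $13$.
\end{corollary}

\end{document}
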